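\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{c_{\mathrm{loc}}}
\newcommand{\ct}{c_{\mathrm{two}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[On the size of the Bianchi--Egnell constant]{On the size of the sharp constant in the Bianchi--Egnell stability inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\"onig proved that for $d\ge2$ the best constant $c_{BE}$ in the stability inequality for the Sobolev inequality on $\dot H^s(\R^d)$ is smaller than the spectral gap constant $\cl=\frac{4s}{d+2s+2}$. We bound the difference explicitly for all $d\ge 2$ and $s\in(0,\frac d2)$, and we determine its behavior in high dimensions. If $d\to\infty$ and $s/d\to0$, then $c_{BE}/\cl$ converges to the best dimension-free stability constant $\kappa$ of the Gaussian logarithmic Sobolev inequality. We also show that $\frac12\log2\le\kappa<\frac35$. For $s=1$, the limit of $d\,c_{BE}$ therefore exists and lies in $[2\log 2,\frac{12}5)$.
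\end{abstract}

\maketitle

\section{Introduction and main results}

Let $0<s<\frac d2$ and $2^*=\frac{2d}{d-2s}$. The sharp Sobolev inequality on $\dot H^s(\R^d)$ reads
\[
\|(-\Delta)^{s/2}f\|_2^2\ge S_{d,s}\|f\|_{2^*}^2 .
\]
By \cite{Au,Ta,Li}, its optimizers form the set $\mathcal M$ of multiples, translates and dilates of $(1+|x|^2)^{-(d-2s)/2}$. Bianchi and Egnell \cite{BiEg} for $s=1$, and Chen, Frank and Weth \cite{ChFrWe} in general, proved that
\[
c_{BE}:=\inf_{f\notin\mathcal M}\mathcal E(f)>0,\qquad
\mathcal E(f):=\frac{\|(-\Delta)^{s/2}f\|_2^2-S_{d,s}\|f\|_{2^*}^2}{\dist_{\dot H^s}(f,\mathcal M)^2}.
\]

Small perturbations of one bubble, and sums of two distant bubbles, bound $c_{BE}$ from above by
\[
\cl:=\frac{4s}{d+2s+2}\qquad\text{and}\qquad \ct:=2-2^{1-2s/d},
\]
respectively. For $d\ge2$, K\"onig showed that $c_{BE}<\cl$ \cite{Ko1}, and later that $c_{BE}<\ct$ and that the infimum is attained \cite{Ko2}. Both strict inequalities come from asymptotic expansions and give no size for the gap. In the other direction, Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} proved $c_{BE}\ge\beta_0/d$ for $s=1$, with a small computable $\beta_0>0$. Chen, Lu and Tang \cite{CLT1,CLT2} obtained the order $1/d$ for every fixed $s$. Thus, for $s=1$, the limit points of $d\,c_{BE}$ were known to lie in $[\beta_0,4\log2]$.

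Our first result makes the strict inequalities quantitative.

\begin{theorem}\label{thm:gap}
Let $d\ge2$ and $s\in(0,\frac d2)$. Then
\begin{equation}\label{eq:gap1}
c_{BE}\le\frac{4s}{d+2s+2}\left(1-\frac{d-1}{20(d+5)}\cdot\frac{d-2s+2}{d+2s}\right).
\end{equation}
If $d\ge6s$, then also
\begin{equation}\label{eq:gap2}
c_{BE}\le\tfrac{39}{40}\big(2-2^{1-2s/d}\big).
\end{equation}
\end{theorem}

For $s=1$ this lowers $\min\{\cl,\ct\}$ by an explicit amount in every dimension $d\ge3$, since $\cl<\ct$ for $d\le6$.

In high dimensions we can identify the ratio $c_{BE}/\cl$. Let $\gamma$ be the standard Gaussian measure on $\R^n$, and write $\Ent(g)=\int g\log g-\int g\,\log\int g$. For $v\in H^1(\gamma)$ and $\beta\in\R^n$ put
\[
\delta(v)=\int|\nabla v|^2\,d\gamma-\frac12\Ent(v^2),\qquad e_\beta(x)=e^{\beta\cdot x-|\beta|^2}.
\]
The logarithmic Sobolev inequality \cite{Gr} says that $\delta(v)\ge0$, and equality holds exactly for the multiples of the $e_\beta$ \cite{Ca1}. Let $\kappa$ be the largest number such that
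\begin{equation}\label{eq:kappa}
\delta(v)\ge\kappa\inf_{c\in\R,\,\beta\in\R^n}\|v-ce_\beta\|_{L^2(\gamma)}^2
\qquad\text{for all } n\ge1,\ v\in H^1(\gamma).
\end{equation}
It is known that $\kappa\ge\beta_0/4$ \cite{DEFFL} and that $\kappa<\log2$, a recent result of Dovetta and Serra \cite{DoSe}.

\begin{theorem}\label{thm:gauss}
We have $\frac12\log2\le\kappa<\frac35$.
\end{theorem}

\begin{theorem}\label{thm:limit}
Along every sequence of pairs $(d,s)$ with $d\to\infty$ and $s/d\to0$,
\[
\frac{c_{BE}}{\cl}\longrightarrow\kappa .
\]
In particular, for each fixed $s>0$,
\[
(2\log2)\,s\le\lim_{d\to\infty}d\,c_{BE}=4s\kappa<\tfrac{12}5\,s .
\]
\end{theorem}

So in high dimensions the spectral gap constant overestimates $c_{BE}$ by a factor between $5/3$ and $2.89$. For $s=1$, the inequality $\limsup c_{BE}/\cl\le\kappa$ is essentially the passage to the limit in \cite{DEFFL}. The new part of Theorem~\ref{thm:limit} is the opposite inequality, which has to deal with functions of all $d$ variables and with concentration. We do not find the exact value of $\kappa$, and our proof of Theorem~\ref{thm:limit} gives no rate.

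Two other limits have been studied very recently. Chen and Wang \cite{ChWa} treat $s\to0$ with $d$ fixed. For $d=1$, K\"onig \cite{Ko3} conjectured that $c_{BE}=\cl$, and Peteranderl, Wei and Wu \cite{PeWeWu} proved this for $s$ close to $\frac12$. Note that the gain in \eqref{eq:gap1} vanishes at $d=1$.

\section{Proof of Theorem \ref{thm:gap}}

As in \cite{Ko1,Ko2}, we test with a second spherical harmonic and with two bubbles. The difference is that we control the distance to $\mathcal M$ away from the asymptotic regimes.

We work on $\Sph^d$ with the uniform probability measure; see \cite{Be,ChFrWe,Fr} for the following standard facts. Put
\[
a=\frac d2-s,\quad b=\frac d2+s,\quad p=\frac da=2^*,\quad q=\frac db=p',\quad \eps=2-q=\frac{4s}{d+2s}.
\]
Let $P$ act on spherical harmonics of degree $\ell$ as multiplication by $\lambda_\ell=\prod_{k=0}^{\ell-1}\frac{b+k}{a+k}$. Then $\lambda_1=1/(1-\eps)$ and $\cl=1-\lambda_1/\lambda_2$. The normalized bubbles are
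\[
U_\xi(\omega)=(\cosh r-\theta\cdot\omega\,\sinh r)^{-a},
\]
where $\xi=(r,\theta)$ are polar coordinates on the hyperbolic space $\mathbb H^{d+1}$. They satisfy $PU_\xi=U_\xi^{p-1}$ and $\|U_\xi\|_p=1$. Stereographic projection turns the quotient into
\[
\mathcal E(u)=\frac{\langle u,Pu\rangle-\|u\|_p^2}{\langle u,Pu\rangle-m(u)^2},\qquad
m(u)=\sup_\xi|\langle u,U_\xi^{p-1}\rangle| .
\]
The conformal group preserves all terms here and acts on $\xi$ by isometries.

The function $\xi\mapsto U_\xi^{p-1}(\omega)$ is annihilated by $\Delta_{\mathbb H}+ab$. Hence $\langle U_\xi,PU_{\xi'}\rangle=\Phi(\dist_{\mathbb H}(\xi,\xi'))$, where
\[
\Phi(r)=\int U_\xi=\int U_\xi^{p-1}=F(\cosh r),\qquad F(z)={}_2F_1\big(a,b;\tfrac{d+1}2;\tfrac{1-z}2\big),
\]
and
\begin{equation}\label{eq:ode}
(z^2-1)F''+(d+1)zF'+abF=0 .
\end{equation}
By Euler's formula, $F(z)$ is a positive multiple of
\[
\int_0^1x^{a-1}(1-x)^{s-1/2}\big(1+x\tfrac{z-1}2\big)^{-b}\,dx .
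\]
So $(-1)^kF^{(k)}>0$ on $[1,\infty)$ for all $k\ge 0$, and $\Phi$ decreases from $1$ to $0$.

\begin{proposition}\label{prop:dist}
Let $Y(\omega)=(d+1)\omega_1^2-1$ and $t_0=\frac{a(d+3)}{2d(b+1)}$.

{\rm(i)} If $0<t\le t_0$, then $m(1+tY)=1$.

{\rm(ii)} The function $\sqrt{-\log\Phi}$ is increasing and subadditive.
\end{proposition}

\begin{proof}
(i) Write $z=\cosh r$. By the Funk--Hecke formula, $\langle Y,U_\xi^{p-1}\rangle=\Psi(r)Y(\theta)$, and $\Psi$ is a regular solution of
\[
\Psi''+d\coth r\,\Psi'+\Big(ab-\frac{2(d+1)}{\sinh^2r}\Big)\Psi=0 .
\]
Differentiating \eqref{eq:ode} twice shows that $(z^2-1)F''(z)$ is such a solution as well. Taylor expansion at $r=0$ gives $\Psi\sim\frac{b(b+1)}{(d+1)(d+3)}r^2$, and therefore $\Psi=(z^2-1)F''/(a(a+1))$. Since $-1\le Y\le d$ and $t_0<1$,
\[
0\le\langle1+tY,U_\xi^{p-1}\rangle\le G(z):=F+\frac{d+3}{2(a+1)(b+1)}(z^2-1)F''.
\]
The derivative of \eqref{eq:ode} is $(z^2-1)F'''+(d+3)zF''+(a+1)(b+1)F'=0$. It yields
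\[
G'=\frac{d+1}{2(a+1)(b+1)}(z^2-1)F'''\le0 .
\]
Thus $G\le G(1)=1$, and the value $1$ is attained at $r=0$.

(ii) Let $\psi=-\log\Phi$ and $y=\psi'\ge0$, so that $y'=ab+y^2-dy\coth r$. We have $y<\frac d2\tanh\frac r2$ for all $r>0$. Indeed, this holds for small $r$ because $y'(0)=\frac{ab}{d+1}<\frac d4$, and at a first point of equality we would get $y'=ab-\frac{d^2}4<0$. Now $W=y-ry'$ satisfies
\[
W'+(d\coth r-2y)W=y\Big(d\coth r-2y-\frac{dr}{\sinh^2r}\Big)\ge dy\,\frac{\sinh r-r}{\sinh^2r}\ge0 .
\]
Hence $W\Phi^2\sinh^dr$ increases from $0$, and $W\ge0$. It follows that $y/r$, and with it $\psi/r^2$, is nonincreasing. This implies that $\sqrt\psi$ is subadditive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Let $\mu_k=\int Y^k$. Integration by parts gives
\[
(d+1+2k)\mu_{k+1}=2k\big(d\mu_{k-1}+(d-1)\mu_k\big).
\]
With $\rho=\frac{d-1}{d+5}$ we find, for $d\ge2$,
\[
\mu_2=\frac{2d}{d+3}\le6\rho,\qquad\frac{\mu_3}{\mu_2}=4\rho,\qquad
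\frac{\mu_4}{\mu_2}=\frac{6(5d^2-3d+4)}{(d+5)(d+7)}\le30\rho .
\]
By Proposition~\ref{prop:dist}(i),
\begin{equation}\label{eq:exact}
c_{BE}\le\mathcal E(1+tY)=1-\frac{\|1+tY\|_p^2-1}{\lambda_2\mu_2t^2}\qquad(0<t\le t_0).
\end{equation}
We take $t=(1-\eps)/8=a/(8b)\le t_0$ and estimate the norm by duality with $f=1+Y/8$. Put $A=(1-\eps)\mu_2/64=\lambda_1\mu_2t^2$. For $y\ge-\frac18$, Bernoulli's inequality gives
\[
(1+y)^{-\eps}\le1-\frac{\eps y}{1+y}\le1-\eps y+\frac87\eps y^2 .
\]
By Taylor's formula, $\int f^q=1+qX$ with
\begin{align*}
0\le X&=\frac{1-\eps}{64}\int Y^2\int_0^1(1-x)\Big(1+\frac{xY}8\Big)^{-\eps}dx\\
&\le\frac A2\Big(1-\frac{\eps\mu_3}{24\mu_2}+\frac{\eps\mu_4}{336\mu_2}\Big)\le\frac A2\Big(1-\frac{13}{168}\eps\rho\Big).
\end{align*}
Since $1\le2/q\le2$ and $A/4\le3\rho/128$,
\[
\|f\|_q^2\le1+2X+\eps X^2\le1+A\Big(1-\frac{13}{168}\eps\rho+\frac3{128}\eps\rho\Big)\le1+A\Big(1-\frac{\eps\rho}{20}\Big).
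\]
Therefore
\[
\|1+tY\|_p^2\ge2\langle1+tY,f\rangle-\|f\|_q^2\ge1+A\Big(1+\frac{\eps\rho}{20}\Big).
\]
Inserting this in \eqref{eq:exact} gives $c_{BE}\le1-\frac{\lambda_1}{\lambda_2}(1+\frac{\eps\rho}{20})$, which is \eqref{eq:gap1}.

Now let $d\ge6s$, that is, $p\le3$. For $0\le y\le1$ we claim that
\begin{equation}\label{eq:elem}
(1+y)^p\ge1+y^p+(2^{p-1}-1)(y+y^{p-1}).
\end{equation}
For $0<y<1$, the difference of the two sides is the exponential sum
\[
p\mapsto\big(\tfrac1y-1\big)y^p-(1-y)1^p-\tfrac1{2y}(2y)^p+(1+y)^p-\tfrac y2\,2^p .
\]
Its coefficients, ordered by base, change sign three times. By Descartes' rule for exponential sums, its zeros $p=1,2,3$ are simple and there are no others. It is negative for large $p$, hence positive on $(2,3)$. This proves \eqref{eq:elem}.

Let $L^2=\frac{34}{15}\log4$, and choose $\xi_\pm$ with $\langle U_{\xi_+},PU_{\xi_-}\rangle=\iota:=e^{-L^2}>0.0431$. For $u=U_{\xi_+}+U_{\xi_-}$, inequality \eqref{eq:elem} gives $\|u\|_p^p\ge2(1-\iota)+2^p\iota$. By concavity, $\|u\|_p^2\ge2^{2/p}(1-\iota)+4\iota$. Since $\langle u,Pu\rangle=2+2\iota$, the numerator of $\mathcal E(u)$ is at most $(1-\iota)\ct$.

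By Proposition~\ref{prop:dist}(ii) and the triangle inequality in $\mathbb H^{d+1}$,
\[
m(u)\le\max_{0\le x\le L}\big(e^{-x^2}+e^{-(L-x)^2}\big)\le2e^{-L^2/4}\max_{y\ge0}e^{-y^2/L^2}\cosh y .
\]
The last maximum is attained where $\frac{\tanh y}{y}=\frac2{L^2}$, that is, at $y=\log4$. Thus $m(u)\le\frac{17}{16}\,4^{-2/255}$ and $m(u)^2<1.1047$. Consequently
\[
\mathcal E(u)\le\frac{0.9569}{2.0862-1.1047}\,\ct<\frac{39}{40}\,\ct .\qedhere
\]
\end{proof}

For given $d$ and $s$ one can do better by evaluating \eqref{eq:exact} directly. For $s=1$ and $t=t_0$ it gives $c_{BE}<0.52$ if $d=3$ and $c_{BE}<0.44$ if $d=4$, where $\cl$ equals $\frac47$ and $\frac12$.

\section{Proof of Theorem \ref{thm:gauss}}

In this section, integrals and norms are taken with respect to $\gamma$. Since $\|e_\beta\|_2=1$, the infimum in \eqref{eq:kappa} equals $\|v\|_2^2-m_\gamma(v)^2$, where
\[
m_\gamma(v)=\sup_\beta\Big|\int ve_\beta\Big|=\sup_{y\in\R^n}e^{-|y|^2/2}|\hat v(y)|,\qquad\hat v(y)=\int v(x+y)\,d\gamma(x).
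\]
Polynomials are dense in $H^1(\gamma)$, and the entropy is lower semicontinuous by Fatou's lemma. So $\kappa$ is also the best constant in \eqref{eq:kappa} among polynomials.

For the lower bound we show that a counterexample would produce a Schr\"odinger form that is nonpositive on a plane, and then cut a function in this plane along its nodal set. The cutting step is modeled on the bound for the second Yamabe invariant in \cite{AmHu}. Nodal sets of derivatives of a solution are used in a related way in \cite{GhLi}, and a spectral gap is known to improve the logarithmic Sobolev inequality \cite{FaInLe}.

\begin{proposition}\label{prop:flow}
For $\alpha\in\R$ let $T=N_1-2\alpha\partial_1+\alpha^2$, where $N_1=-\partial_1^2+x_1\partial_1$. Then $T$ does not raise the degree of polynomials, and $m_\gamma(e^{-\tau T}v)\le m_\gamma(v)$ for all polynomials $v$ and all $\tau\ge0$.
\end{proposition}

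\begin{proof}
The first claim is clear. Gaussian integration by parts gives $\widehat{Tv}=(y_1-2\alpha)\partial_1\hat v+\alpha^2\hat v$. Hence
\[
\widehat{e^{-\tau T}v}(y)=e^{-\alpha^2\tau}\hat v(y(\tau)),
\]
where $y(0)=y$, $\dot y_1=-(y_1-2\alpha)$, and the other coordinates are constant. The second claim now follows from
\[
\frac d{d\tau}\Big(\frac12|y(\tau)|^2-\alpha^2\tau\Big)=-(y_1(\tau)-\alpha)^2\le0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Let $\kappa_0=\frac12\log2$, and let $\mathcal P$ be the space of polynomials on $\R^n$ of degree at most $L$. Suppose that the minimum of
\[
\delta(w)-\kappa_0\big(\|w\|_2^2-m_\gamma(w)^2\big)
\]
over the unit sphere of $\mathcal P$ is $-\eta<0$, and let $v$ be a minimizer. Then $v$ is not constant, say $\partial_1v\ne0$. With $\lambda=\kappa_0-\eta$, homogeneity gives
\[
\delta(w)-\lambda\|w\|_2^2+\kappa_0m_\gamma(w)^2\ge0\qquad\text{for all }w\in\mathcal P,
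\]
with equality at $w=v$. By Proposition~\ref{prop:flow}, the derivative of $\delta(w)-\lambda\|w\|_2^2$ along $w=e^{-\tau T}v$ is nonnegative at $\tau=0$. This means that $B(v,Tv)\le0$, where
\[
B(w,\tilde w)=\int\nabla w\cdot\nabla\tilde w-\int(\log|v|+\lambda)\,w\tilde w .
\]
Here $\log|v|$ has all moments, because $v$ is a nonzero polynomial. We have
\begin{align*}
\int\nabla v\cdot\nabla N_1v&=\int|\nabla\partial_1v|^2+\int(\partial_1v)^2,\\
\int v\log|v|\;N_1v&=\int(\log|v|+1)(\partial_1v)^2 .
\end{align*}
Hence $B(v,N_1v)=B(\partial_1v,\partial_1v)$, and so
\[
B(\partial_1v-\alpha v,\,\partial_1v-\alpha v)=B(v,Tv)\le0\qquad\text{for every }\alpha\in\R .
\]
By continuity, $B(w,w)\le0$ for all $w$ in the span of $v$ and $\partial_1v$.

The polynomials $w_\vartheta=v\cos\vartheta+\partial_1v\,\sin\vartheta$ are nonzero, so their zero sets are null sets. The mass $\int_{\{w_\vartheta>0\}}v^2$ is therefore continuous in $\vartheta$, and its values at $0$ and $\pi$ add up to $1$. Choose $w=w_\vartheta$ for which it equals $\frac12$. Then $2v^2$ is a probability density on each of the sets $\{w>0\}$ and $\{w<0\}$. The logarithmic Sobolev inequality and Jensen's inequality give, for the positive and negative parts of $w$,
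\[
\int|\nabla w_\pm|^2\ge\frac12\Ent(w_\pm^2)\ge\frac12\int w_\pm^2\log(2v^2).
\]
Adding these, we obtain $B(w,w)\ge\eta\|w\|_2^2>0$, a contradiction. As $n$ and $L$ were arbitrary, $\kappa\ge\kappa_0$.

For the upper bound take $n=1$ and $v=\cosh x$. This belongs to the two-Gaussian family that is expanded at large separation in \cite{DoSe}. We have $Z:=\|v\|_2^2=(1+e^2)/2$ and $\|v'\|_2^2=Z-1$. Also $m_\gamma(v)^2=e$, because $\hat v(y)=e^{1/2}\cosh y$. With $\zeta=e^{-2|x|}$,
\[
v^2\log v=v^2(|x|-\log2)+\frac{(1+\zeta)^2\log(1+\zeta)}{4\zeta}\ge v^2(|x|-\log2)+\frac14+\frac38\zeta .
\]
Put $J=\int\zeta=2e^2\gamma([2,\infty))=0.33620\ldots$. Then $\int|x|v^2=e^2+\sqrt{2/\pi}-J$, and
\[
\delta(v)\le Z-1+\frac Z2\log(4Z)-e^2-\sqrt{2/\pi}-\frac14+\frac58J<0.883 .
\]
Since $Z-e>1.476$, we get $\kappa<\frac35$.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}

All limits are taken along a sequence with $d\to\infty$ and $s/d\to0$. Functions may depend on the index, and we pass to subsequences without changing notation. We have $\eps\to0$, $\cl/\eps\to1$, $(p-2)/\eps\to1$, and
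\begin{equation}\label{eq:eigen}
\lambda_\ell=1+(\ell+o(1))\eps\qquad\text{for each fixed }\ell .
\end{equation}
So we must show that $c_{BE}/\eps\to\kappa$.

Recall that $\frac d{dr}\|f\|_r^2=\frac2{r^2}\|f\|_r^{2-r}\Ent(|f|^r)$. If $\|f\|_4$ is bounded and $\|f\|_2$ is bounded away from $0$, it follows that
\begin{equation}\label{eq:ent}
\frac{\|f\|_p^2-\|f\|_2^2}\eps\quad\text{and}\quad\frac{\|f\|_2^2-\|f\|_q^2}\eps\quad\text{both equal}\quad\frac12\Ent(f^2)+o(1).
\end{equation}

We regard functions on $\Sph^d$ as functions on $(\R^{d+1},\gamma)$ through $\omega=x/|x|$. We also relabel the bubbles by $\beta\in\R^{d+1}$, with $r=2|\beta|/\sqrt d$ and $\theta=\beta/|\beta|$. For fixed $R,k<\infty$,
\begin{gather}
\sup_{|\beta|\le R}\big(\|U_\beta-e_\beta\|_{L^k(\gamma)}+\|U_\beta^{p-1}-e_\beta\|_{L^k(\gamma)}\big)\to0,\label{eq:near}\\
\sup_{|\beta|\ge R}\|U_\beta\|_1=\sup_{|\beta|\ge R}\|U_\beta^{p-1}\|_1\to e^{-R^2/2}.\label{eq:far}
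\end{gather}
Indeed, taking $\theta$ to be the first coordinate vector, we have
\[
-r\omega_1\le\log(\cosh r-\omega_1\sinh r)=-r\omega_1+\tfrac12r^2+O(r^3+r^2\omega_1^2).
\]
The expansion gives convergence in probability in \eqref{eq:near}. The inequality, together with $\int e^{t\omega_1}\le e^{t^2/(2d)}$, bounds all moments. Then \eqref{eq:far} follows because $\Phi$ is decreasing.

For the lower bound on $c_{BE}$ we use the dual inequality, following \cite{Ca2,CLT2}. The operator $K=P^{-1}$ has a positive kernel proportional to $|\omega-\omega'|^{-2a}$, and $K1=1$. For $f\in L^q$ put
\begin{gather*}
D(f)=\frac{\|f\|_q^2-\langle f,Kf\rangle}\eps,\qquad m_*(f)=\sup_\beta|\langle f,U_\beta\rangle|,\\
\Theta(f)=\langle f,Kf\rangle-m_*(f)^2 .
\end{gather*}
The sharp Hardy--Littlewood--Sobolev inequality \cite{Li} says that $D\ge0$. All three quantities are conformally invariant. The supremum is attained, since $\langle f,U_\beta\rangle\to0$ as $|\beta|\to\infty$ for fixed $d$ and $f$.

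\begin{proposition}\label{prop:dual}
Let $k<\kappa$. For all sufficiently large indices, $D(f)\ge k\,\Theta(f)$ for every $f\in L^q(\Sph^d)$.
\end{proposition}

The proof uses four lemmas. The cutting of the range in Lemmas~\ref{lem:local} and \ref{lem:split} is adapted from \cite{DEFFL,CLT2}, and the use of the two-bubble threshold follows \cite{Ko2}. If $f_1=\max\{-M,\min\{f,M\}\}$ and $f_2=f-f_1$, we call $f=f_1+f_2$ the \emph{cut at height $M$}. Since $|Kf_1|\le M$,
\begin{equation}\label{eq:cut}
\langle f,Kf\rangle\le\langle f_1,Kf_1\rangle+2M\|f_2\|_1+\langle f_2,Kf_2\rangle .
\end{equation}

\begin{lemma}\label{lem:local}
If $\|f\|_q=1$ and $0<\Theta(f)\to0$, then $\liminf D(f)/\Theta(f)\ge\frac34$.
\end{lemma}

\begin{proof}
We may assume $D(f)\le\Theta(f)$, so that $m_*(f)\to1$. After a conformal transformation and division by $\pm m_*(f)$, we have $f=1+g$, where $g$ is orthogonal to the harmonics of degree at most $1$. Then $\Theta(f)=\langle g,Kg\rangle$. Since $\|f\|_q\to1$ and $\|(f+1)/2\|_q\ge1$, Clarkson's inequality gives $\|g\|_q\to0$.

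Let $\eta=\frac1{20}$, cut $g=g_1+g_2$ at height $\eta$, and put $y=|g_2|$ and $I=\int y^2(2+y)^{-\eps}$. The function $\varphi(x)=\frac2q(|1+x|^q-1-qx)$ has $\varphi''(x)=2(1-\eps)|1+x|^{-\eps}$. This is at least $2(1-\eps-\eps\eta)$ for $|x|\le\eta$. Integrating twice,
\[
\|f\|_q^2-1\ge\int\varphi(g)\ge(1-\eps-\eps\eta)\big(\|g_1\|_2^2+2\eta\|g_2\|_1\big)+(1-\eps)I .
\]
Distinguishing $y\le\eta^2$ from $y>\eta^2$ shows that $\eta\|g_2\|_1\le\eta\|g_1\|_2^2+3I/\eta$. With \eqref{eq:cut} and $D(g_2)\ge0$ we obtain, for an absolute constant $C$,
\[
\eps D(f)\ge(1-\eps-5\eps\eta)\|g_1\|_2^2-\langle g_1,Kg_1\rangle+(1-C\eps)I-\|g_2\|_q^2 .
\]
Let $\Pi$ be the projection onto harmonics of degree at most $1$. Then $\Pi g_1=-\Pi g_2$ and $\|\Pi g_2\|_2^2\le\lambda_1\langle g_2,Kg_2\rangle\le\lambda_1\|g_2\|_q^2$. By \eqref{eq:eigen},
\[
\langle g_1,Kg_1\rangle\le\big(1-(2+o(1))\eps\big)\|g_1\|_2^2+3\eps\|g_2\|_q^2 .
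\]
On $\{y>0\}$ we have $2+y\le2|g|/\eta$, so H\"older's inequality gives $\|g_2\|_q^2\le I\,(2\|g\|_q/\eta)^\eps$. Thus $I\ge(1+\eps\Lambda)\|g_2\|_q^2$ with $\Lambda=\log\frac\eta{2\|g\|_q}\to\infty$. Altogether,
\[
D(f)\ge\big(\tfrac34-o(1)\big)\|g_1\|_2^2+\big(\tfrac12\Lambda-C-3\big)\|g_2\|_q^2 .
\]
Since $\Theta(f)^{1/2}\le\|g_1\|_2+\|g_2\|_q$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:bounded}
For each fixed $M$, uniformly over $|f|\le M$,
\[
D(f)\ge\kappa\big(\|f\|_2^2-m_*(f)^2\big)-o(1).
\]
\end{lemma}

\begin{proof}
It suffices to consider sequences with $D(f)$ bounded and $\|f\|_2$ bounded away from $0$. Expand $f=\sum_\ell f_{(\ell)}$ in spherical harmonics. By \eqref{eq:ent},
\[
\sum_\ell\frac{1-\lambda_\ell^{-1}}\eps\|f_{(\ell)}\|_2^2=D(f)+\frac12\Ent(f^2)+o(1),
\]
and the right side is bounded. Fix $L$. By \eqref{eq:eigen} and the monotonicity of $\lambda_\ell$, we get $\sum_{\ell>L}\|f_{(\ell)}\|_2^2\le C/L+o(1)$, with $C$ independent of $L$. Define a polynomial on $\R^{d+1}$ by
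\[
v(x)=\sum_{\ell\le L}c_\ell|x|^\ell f_{(\ell)}(x/|x|),\qquad c_\ell^{-2}=\int|x|^{2\ell}\,d\gamma .
\]
The $\ell$-th term is harmonic and homogeneous, hence an eigenfunction of $-\Delta+x\cdot\nabla$ with eigenvalue $\ell$. Therefore
\[
\int|\nabla v|^2\,d\gamma=\sum_{\ell\le L}\ell\,\|f_{(\ell)}\|_2^2\le D(f)+\frac12\Ent(f^2)+o(1).
\]
Moreover, $|x|$ and $x/|x|$ are independent, and $\|c_\ell|x|^\ell-1\|_{L^2(\gamma)}\to0$. So $\|v-f\|_{L^2(\gamma)}^2\le C/L+o(1)$.

Write $o_L(1)$ for a term whose upper limit in absolute value tends to $0$ as $L\to\infty$. For $|t|\le M$ and all $t'\in\R$ we have $t'^2\log t'^2\ge t^2\log t^2-C_M|t-t'|$. This gives $\Ent(v^2)\ge\Ent(f^2)-o_L(1)$, and hence $\delta(v)\le D(f)+o_L(1)$. By \eqref{eq:near} and $|\int fe_\beta\,d\gamma|\le Me^{-|\beta|^2/2}$, we also have $m_\gamma(v)\le m_*(f)+o_L(1)$. Apply \eqref{eq:kappa} to $v$ in dimension $d+1$ and let $L\to\infty$.
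\end{proof}

Put $h(\tau)=-\frac12\big(\tau\log\tau+(1-\tau)\log(1-\tau)\big)$. This function is concave and symmetric about $\frac12$, and $h(\tau)\ge\tau\log2$ on $[0,\frac12]$.

\begin{lemma}\label{lem:split}
Let $\|f\|_q=1$. Along a subsequence there are $\tau\in[0,1]$ and decompositions $f=f_1+f_2$ such that:

{\rm(i)} $\|f_1\|_q^2\to1-\tau$, $\|f_2\|_q^2\to\tau$, and $\limsup\|f\|_1^2\le1-\tau$;

{\rm(ii)} $D(f)\ge D(f_1)+D(f_2)+h(\tau)-o(1)$;

{\rm(iii)} $m_*(f_i)\le m_*(f)+o(1)$ for $i=1,2$;

{\rm(iv)} $D(f_1)\ge\kappa\big(1-\tau-m_*(f)^2\big)-o(1)$.
\end{lemma}

\begin{proof}
Let
\[
E_M=\int_{\{|f|>M\}}M|f|(1+\log|f|).
\]
For $x>2$, $J\ge2$ and $\eps\le\frac12$ we have, with an absolute constant $C$,
\[
x(1+\log x)\sum_{1\le j\le J,\ 2^j<x}\frac{2^j}j\le C\,2^{J\eps}x^q .
\]
To see this, bound the sum by a multiple of $x'/\log x'$, where $x'=\min\{x,2^J\}$, and use that $(1+\log x)x^{1-q}$ decreases for $x\ge4$. Hence $\limsup\sum_{j\le J}E_{2^j}/j\le C$ for each $J$. Along a subsequence, the limits
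\[
\bar E_j=\lim E_{2^j},\qquad\tau_j=\lim\int_{\{|f|>2^j\}}|f|^q
\]
exist for all $j$. The $\tau_j$ decrease to some $\tau$, and $\sum\bar E_j/j<\infty$ forces $\liminf_j\bar E_j=0$. By a diagonal argument we can choose heights $M\to\infty$ so slowly that
\[
E_M\to0,\qquad\int_{\{|f|>M\}}|f|^q\to\tau,
\]
and the error in Lemma~\ref{lem:bounded} still tends to $0$. Cut $f$ at height $M$ and let $\alpha_i=\|f_i\|_q^q$.

For $x=M+y$ with $y\ge0$ we have $0\le x^q-y^q-M^q\le x^q-y^q\le2Mx$. Therefore $\alpha_2\to\tau$ and $\alpha_1\to1-\tau$. Since $\|f_2\|_1\le E_M\to0$, this proves (i). Also,
\[
\frac2q(x^q-M^q-y^q)=2(1-\eps)\int_0^M\!\!\int_0^y(t+t')^{-\eps}\,dt\,dt'\ge2My\big(1-\eps(1+\log x)\big).
\]
Thus $2M\|f_2\|_1\le\frac2q(1-\alpha_1-\alpha_2)+2\eps E_M$. Insert this in \eqref{eq:cut} and use $\frac2q=1+\frac\eps q$ to get
\[
D(f)-D(f_1)-D(f_2)\ge\sum_{i=1,2}\frac{\alpha_i-\alpha_i^{2/q}}\eps-\frac{1-\alpha_1-\alpha_2}q-2E_M .
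\]
The right side tends to $h(\tau)$, which proves (ii).

For (iii), consider any sequence of parameters $\beta$. If it is bounded, then $U_\beta$ is bounded in $L^4$ by \eqref{eq:near}. The measure of $\{f_2\ne0\}$ tends to $0$, so $\langle f_2,U_\beta\rangle\to0$. If $|\beta|\to\infty$, then for each fixed $j$, by \eqref{eq:far},
\[
|\langle f_1,U_\beta\rangle|\le2^j\|U_\beta\|_1+\|f_1\mathbf 1_{\{|f_1|>2^j\}}\|_q\le(\tau_j-\tau)^{1/2}+o(1),
\]
and so $\langle f_1,U_\beta\rangle\to0$. Hence the two correlations cannot both stay away from $0$ along any subsequence, and (iii) follows. Finally, (iv) follows from Lemma~\ref{lem:bounded}, (i), (iii) and $\|f_1\|_2\ge\|f_1\|_q$.
\end{proof}

The last lemma is a discrete version of the symmetrization flow of \cite{DEFFL}.

\begin{lemma}\label{lem:polar}
Fix $d$ and $s$. Let $f\ge0$, $\|f\|_q=1$ and $m_*(f)<\mu_0<\frac12$. Then there is $g\ge0$ with $\|g\|_q=1$, $D(g)\le D(f)$ and $\mu_0\le m_*(g)\le2\mu_0$.
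\end{lemma}

\begin{proof}
Transfer the functions to $L^q(\R^d)$ by stereographic projection. Given a half-space $H$ with reflection $\sigma$, the polarization $g^H$ equals $\max\{g,g\circ\sigma\}$ on $H$ and $\min\{g,g\circ\sigma\}$ elsewhere. It preserves the $L^q$ norm and does not decrease the Riesz energy, so $D(g^H)\le D(g)$. Since $g^H\le g+g\circ\sigma$, we have $m_*(g^H)\le2m_*(g)$.

If the lemma were false, the nonempty closed set
\[
\mathcal A=\{g\ge0:\ \|g\|_q=1,\ D(g)\le D(f),\ m_*(g)\le\mu_0\}
\]
would therefore be invariant under polarizations, as well as under conformal transformations. The symmetric decreasing rearrangement of $g$ is an $L^q$ limit of iterated polarizations of $g$ \cite{BrSo,VS}, so it preserves $\mathcal A$ too. By the competing symmetries theorem \cite{CaLo}, \cite[Theorem 4.6]{LiLo}, alternating this rearrangement with a fixed rotation of the sphere produces a sequence converging in $L^q$ to a normalized optimizer. This optimizer has $m_*=1$ and lies in $\mathcal A$, a contradiction.
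\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dual}]
We first show that
\begin{equation}\label{eq:Gamma}
\Gamma:=\limsup\ \sup_{\|f\|_q=1}\big[\kappa(1-m_*(f)^2)-D(f)\big]\le0 .
\end{equation}
Suppose that $\Gamma>0$; clearly $\Gamma\le\kappa$. Consider any sequence with $\|f\|_q=1$ and
\[
m_*(|f|)\to\mu>0,\qquad m_*(f)\to\nu,\qquad D(f)\to\bar D .
\]
We claim that either
\begin{equation}\label{eq:alt1}
\bar D\ge\kappa(1-\nu^2),
\end{equation}
or there is $\tau'\in[\mu^2,\frac12]$ such that
\begin{equation}\label{eq:alt2}
\bar D\ge\kappa(1-\nu^2)-\Gamma+h(\tau')-\kappa\tau' .
\end{equation}
Indeed, after conformal transformations we have $\|f\|_1\to\mu$, and we apply Lemma~\ref{lem:split}. If $\tau\le\frac12$, then (ii), (iv) and $h(\tau)\ge\tau\log2\ge\kappa\tau$ give \eqref{eq:alt1}. If $\tau>\frac12$, then (iii) and the definition of $\Gamma$ give
\[
D(f_2)\ge\kappa(\tau-\nu^2)-\Gamma\tau-o(1).
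\]
With (i) and (ii), this yields \eqref{eq:alt2} for $\tau'=1-\tau$.

Now take a sequence realizing $\Gamma$, for which $\bar D=\kappa(1-\nu^2)-\Gamma$. Since $\kappa<\log2$ by Theorem~\ref{thm:gauss}, both alternatives fail. Hence $m_*(|f|)\to0$, so that $\nu=0$ and $\bar D=\kappa-\Gamma$.

Fix a small $\mu_0>0$. As $D(|f|)\le D(f)$, Lemma~\ref{lem:polar} gives normalized $g\ge0$ with $\lim D(g)\le\kappa-\Gamma$ and $m_*(g)\to\mu\in[\mu_0,2\mu_0]$. Apply the claim to $g$, with $\nu=\mu$. Alternative \eqref{eq:alt1} gives $\Gamma\le\kappa\mu^2$. Alternative \eqref{eq:alt2} and the concavity of $h$ give
\[
\kappa\mu^2\ge\min\big\{h(\mu^2)-\kappa\mu^2,\ \tfrac12(\log2-\kappa)\big\}.
\]
Both are false for small $\mu_0$, because $h(\mu^2)/\mu^2\to\infty$ as $\mu\to0$. This proves \eqref{eq:Gamma}.

Finally, suppose that $D(f)<k\Theta(f)$ along a subsequence, with $\|f\|_q=1$. By \eqref{eq:Gamma},
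\[
\kappa\Theta(f)\le\kappa(1-m_*(f)^2)\le k\Theta(f)+o(1).
\]
So $\Theta(f)\to0$, which contradicts Lemma~\ref{lem:local} since $k<\frac34$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $0<k<\kappa$ and $c=k\eps$. Given $u$, choose $f$ with $\|f\|_q=1$ and $\langle f,u\rangle=\|u\|_p$. Let $U$ be a bubble attaining $m_*(f)$, and put $\nu=\langle u,PU\rangle$. Decompose $Kf$ and $u$ along $U$ with respect to the scalar product $\langle\cdot,P\,\cdot\rangle$. This gives
\[
\|u\|_p\le m_*(f)|\nu|+\Theta(f)^{1/2}\big(\langle u,Pu\rangle-\nu^2\big)^{1/2}.
\]
For large indices, Proposition~\ref{prop:dual} says that $m_*(f)^2+(1+c)\Theta(f)\le1$. By the Cauchy--Schwarz inequality, $\|u\|_p^2\le\nu^2+(\langle u,Pu\rangle-\nu^2)/(1+c)$. Thus
\[
\langle u,Pu\rangle-\|u\|_p^2\ge\frac c{1+c}\big(\langle u,Pu\rangle-m(u)^2\big).
\]
Hence $c_{BE}\ge c/(1+c)$, and $\liminf c_{BE}/\eps\ge\kappa$.

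Conversely, fix a nonconstant polynomial $v$ on $\R^n$ and let $u(\omega)=v(\sqrt d\,\omega_1,\dots,\sqrt d\,\omega_n)$. Then $u-v\to0$ in $L^4(\gamma)$, and $d^{-1}\int|\nabla_{\Sph^d}u|^2\to\int|\nabla v|^2\,d\gamma$. The function $u$ contains only harmonics of bounded degree $\ell$, on which $-\Delta_{\Sph^d}$ equals $d(\ell+o(1))$. So \eqref{eq:eigen} and \eqref{eq:ent} give
\[
\langle u,Pu\rangle-\|u\|_p^2=\eps(\delta(v)+o(1)),\qquad\langle u,Pu\rangle\to\|v\|_{L^2(\gamma)}^2 .
\]
For bounded $\beta$, \eqref{eq:near} gives $|\langle u,U_\beta^{p-1}\rangle|\le m_\gamma(v)+o(1)$, since the last $d+1-n$ variables contribute a factor at most $1$. If $|\beta|\to\infty$, then $\|U_\beta^{p-1}\|_{4/3}\to0$ by \eqref{eq:far} and $\|U_\beta^{p-1}\|_q=1$, and so $\langle u,U_\beta^{p-1}\rangle\to0$. Therefore $m(u)\le m_\gamma(v)+o(1)$, and
\[
\limsup\frac{c_{BE}}\eps\le\frac{\delta(v)}{\|v\|_{L^2(\gamma)}^2-m_\gamma(v)^2}.
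\]
The infimum of the right side over $n$ and $v$ is $\kappa$. This proves that $c_{BE}/\cl\to\kappa$, and the numerical bounds follow from Theorem~\ref{thm:gauss}.
\end{proof}

\end{document}
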